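# The Best Constant in the Upper Burkholder–Davis–Gundy Inequality for Continuous Martingales

Claude

*Autonomous unpublished manuscript*

Given $p>0$, we determine the smallest constant $C_p$ such that

$$\mathsf E\sup_{t\ge0}|M_t|^p\le C_p\,\mathsf E\langle M\rangle_\infty^{p/2}$$

for every continuous local martingale $M$ starting at zero. Comparing first passage times with last passage times, and conditioning the latter on the present, we show that $C_p$ is the smallest $c$ for which the nonlinear Volterra integral equation

$$c\int_t^\infty K\big(r-t,\beta(t),\beta(r)\big)\,r^{(p+1)/2}\,d\Big(-\frac{\beta(r)}{\sqrt r}\Big)=1\qquad(\beta(t)>0)$$

has an admissible solution $\beta$. Here $K$ is the transition density of reflecting Brownian motion killed at $1$. For $c=C_p$ the solution is unique. It is the optimal stopping boundary of the associated stopping problem, and it yields a formula for the value function. If $p=2$ then $\beta\equiv1/2$ and one recovers Doob's constant $4$. The present paper treats all remaining exponents.

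## 1. Introduction

Suppose that an observer watches a Brownian motion $B$ and may stop at any time $\tau$. She then receives $\max_{t\le\tau}|B_t|^p$ and pays $c\,\tau^{p/2}$. How large must the price $c$ be to prevent her from making a profit on average? After a change of time, this asks for the smallest $c$ in the inequality

$$\mathsf E\sup_{t\ge0}|M_t|^p\le c\,\mathsf E\langle M\rangle_\infty^{p/2}\tag{1.1}$$

for continuous local martingales with $M_0=0$. This constant $C_p$ has been known to be finite since the work of Burkholder, Gundy and Davis [3], [5]. To our knowledge it has been identified only for $p=2$. In this paper we characterise it for every $p>0$. The stopping problem is stated in (2.2) and the result in Theorem 3.1.

With $|M_\infty|$ in place of the maximum, the best constants were found by Davis [6]. Scaling makes that problem one-dimensional, with square-root boundaries. Sharp bounds for the maximum are known when the cost of observation is time-homogeneous (see [8] and the maximality principle of [13]; the scope of that principle is discussed in [11]). Neither method applies to (1.1) when $p\ne2$, because time and the maximum both remain as state variables. Explicit bounds for $C_p$ are given in [2] and [15], and the one-sided maximum under a prescribed law of $\tau$ is studied in [1] and [7].

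The closest earlier work is that of Schachermayer and Stebegg [17] on the *reverse* inequality for $0<p<2$. They relate its best constant to the solvability of an integro-differential equation, and give numerical evidence that the critical solution is unique. In their problem one stops only when $|B|$ is at its maximum, so after scaling the free boundary is a single point. In (1.1) it is a curve.

Our use of monotonicity in time and of a Volterra equation follows the paper of du Toit, Peskir and Shiryaev [9] on predicting the last zero of Brownian motion with drift (see also [18]). They replace a last passage time by the conditional probability that it has already occurred. They then use monotonicity in time to reach Volterra equations for the stopping boundaries, in a setting where scaling is of no help. No last passage time appears in (1.1), but our upper bound can be read in a similar way, with one for each level $a$: the last visit of $|B|$ to a curve before it reaches $a$. Integrating the conditional probabilities over $a$ bounds the maximum by a running cost (Lemma 2.1), and the Volterra equation says that this cost is the one in (1.1). We then prove that the method loses nothing. The description of last exits by equilibrium measures goes back to Chung [4]. Level-by-level bounds for the maximum, with piecewise constant barriers, appear in [12].

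## 2. Formulation of the problem

Fix $p>0$. Let $X$ be a reflecting Brownian motion, strong Markov in a given filtration, with $X_0=x$ under $\mathsf P_x$. We omit the subscript when $x=0$. Set $S_r=\max_{v\le r}X_v$ and $T_a=\inf\{r\ge0\mid X_r\ge a\}$. The words increasing and decreasing are used in the weak sense.

If the inequality

$$\mathsf E S_\tau^p\le c\,\mathsf E\tau^{p/2}\tag{2.1}$$

holds for all bounded stopping times in every such filtration, then (1.1) follows by the Dambis–Dubins–Schwarz theorem [16, Chapter V] and monotone convergence. Conversely, (1.1) implies (2.1) in the natural filtration of $X$.

For $z=(t,x,s)$ with $t,s>0$ and $0\le x\le s$, put $Z_r=(t+r,X_r,s\vee S_r)$ and $G(z)=s^p-c\,t^{p/2}$. Consider the optimal stopping problem

$$V(z)=\sup_\tau\mathsf E_x\,G(Z_\tau)\tag{2.2}$$

over bounded stopping times of $X$. With $H(t)=\frac p2t^{p/2-1}$ and $W=V-G$ this reads

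$$W(t,x,s)=\sup_\tau\mathsf E_x\Big[(S_\tau^p-s^p)^+-c\int_0^\tau H(t+r)\,dr\Big]\ \ge0.\tag{2.3}$$

The transition density of $X$ is $f(r,x,y)=(2\pi r)^{-1/2}\big(e^{-(x-y)^2/2r}+e^{-(x+y)^2/2r}\big)$. That of $X$ killed at $T_1$ is

$$K(r,x,y)=2\sum_{n=0}^\infty e^{-\lambda_n^2r/2}\cos(\lambda_nx)\cos(\lambda_ny),\qquad\lambda_n=(n+\tfrac12)\pi,\tag{2.4}$$

for $r>0$ and $x,y\in[0,1)$. We set $K=0$ if $r\le0$ or $y\ge1$.

For a stopping time $\tau$ and $r>0$ define

$$\begin{aligned}q^\tau(r,y)&=f(r,x,y)-\mathsf E_x\big[f(r-\tau,X_\tau,y);\,\tau<r\big]\\&=\lim_{v\uparrow r}\mathsf E_x\big[f(r-v,X_v,y);\,\tau>v\big],\end{aligned}\tag{2.5}$$

and set $q^\tau=0$ for $r\le0$. The two expressions agree by optional sampling. The first shows that $q^\tau(r,\cdot)$ is a density of $X_r$ on $\{\tau\ge r\}$. The second shows that $q^\tau(r,y)$ is nonnegative and increasing in $\tau$ at *every* point $(r,y)$. Since $K(r,x,y)=q^{T_1}(r,y)$, the strong Markov property gives

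$$K(r,x,y)=\mathsf E_x\big[K(r-\tau,X_\tau,y);\,\tau<T_1\big]+q^{\tau\wedge T_1}(r,y)\tag{2.6}$$

for $x,y\in[0,1)$.

Let $\mathcal B$ be the class of functions $\beta:(0,\infty)\to[0,1)$, not identically zero, which are locally Hölder continuous of order $1/2$ and for which $\zeta(t)=\beta(t)/\sqrt t$ is decreasing. For $\beta\in\mathcal B$ set

$$t_\beta=\sup\{t\mid\beta(t)>0\},\qquad b(t,a)=a\,\beta(t/a^2),\qquad\mu_\beta(dr)=-r^{(p+1)/2}\,d\zeta(r).\tag{2.7}$$

Then $\beta>0$ on $(0,t_\beta)$, and $\mu_\beta$ is an atomless positive measure carried by this interval. The function $b(t,a)=\sqrt t\,\zeta(t/a^2)$ is increasing in $a$. For $0<\alpha<\alpha'$ and measurable $\psi\ge0$ we have

$$\int_\alpha^{\alpha'}p\,a^p\int\psi\big(a^2r,a\beta(r)\big)\,\mu_\beta(dr)\,da=\int_0^\infty H(t)\int_{b(t,\alpha)}^{b(t,\alpha')}\psi(t,y)\,dy\,dt.\tag{2.8}$$

To see this, substitute $y=\sqrt t\,\zeta(r)$ on the right, interchange the integrals, and substitute $t=a^2r$.

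Given a measure $\nu$ on $(0,t_\beta)$, define its potential by

$$u(t,x)=\int K\big(r-t,x,\beta(r)\big)\,\nu(dr)\tag{2.9}$$

and write $u_a(t,x)=u(t/a^2,x/a)$. Integrating (2.6) we find, for every stopping time $\tau$, that

$$u(t,x)=\mathsf E_x\big[u(t+\tau,X_\tau);\,\tau<T_1\big]+\int q^{\tau\wedge T_1}\big(r-t,\beta(r)\big)\,\nu(dr).\tag{2.10}$$

**Lemma 2.1:** *Let $\beta\in\mathcal B$ and $\nu\le c\mu_\beta$, and suppose that $u(t,\beta(t))=1$ for $0<t<t_\beta$.*

(i) *For $t>0$ and $x\in[0,1)$ we have*

$$u(t,x)=\mathsf P_x\big(X_r=\beta(t+r)>0\ \text{ for some }r\in[0,T_1)\big).\tag{2.11}$$

*Moreover $u(t,x)=1$ if $0<t<t_\beta$ and $x\le\beta(t)$, and $u(0,0)=1$.*

(ii) *Set*

$$U(t,x,s)=\int_s^\infty p\,a^{p-1}\big(1-u_a(t,x)\big)\,da.\tag{2.12}$$

*Let $z=(t,x,s)$ be as in* (2.2), *or let $z=(0,0,0)$. Then for every bounded stopping time $\tau$,*

$$\begin{aligned}&\mathsf E_x(S_\tau^p-s^p)^++\mathsf E_xU(Z_\tau)\\&\qquad\le U(z)+c\,\mathsf E_x\int_0^\tau H(t+r)\,I\big(X_r\ge b(t+r,s\vee S_r)\big)\,dr.\end{aligned}\tag{2.13}$$

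**Proof:** (i) Let $\rho=\inf\{r\ge0\mid X_r=\beta(t+r)>0\}$ and fix $r\in(t,t_\beta)$. By (2.5), the ratio $q^\rho(r-t,\beta(r))/f(r-t,x,\beta(r))$ is the probability that the bridge of $X$ from $(t,x)$ to $(r,\beta(r))$ avoids the curve before time $r$.

Since $f$ is symmetric, the reversed bridge has, on a short initial interval, a law absolutely continuous with respect to $\mathsf P_{\beta(r)}$. By the law of the iterated logarithm and the Hölder condition, it crosses $v\mapsto\beta(r-v)$ at arbitrarily small $v>0$. Hence $q^\rho(r-t,\beta(r))=0$, and (2.10) with $\tau=\rho$ gives (2.11).

A path lying below the curve must cross it before reaching $1$. If $t_\beta<\infty$ it must also cross before time $t_\beta$, because it is almost surely positive at that time. Thus $u=1$ below the curve.

Finally,

$$\int_\varepsilon^\infty K(r,0,\beta(r))\,\nu(dr)=\mathsf E\big[u(\varepsilon,X_\varepsilon);\,\varepsilon<T_1\big]$$

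is the probability of meeting the curve during $[\varepsilon,T_1)$. It tends to $1$ as $\varepsilon\downarrow0$, since $X$ has arbitrarily small positive zeros and must cross the curve after them. So $u(0,0)=1$.

(ii) For $a>s$ consider the last passage time

$$\gamma_a=\sup\{r<T_a\mid X_r=b(t+r,a)>0\},\qquad\sup\emptyset=-\infty.$$

By (i) and scaling, the conditional probability that $\gamma_a<\tau$, given the past at time $\tau$, equals $1-u_a(t+\tau,X_\tau)I(\tau<T_a)$. We write its expectation in two ways, using the scaled form of (2.10) for the second:

$$\begin{aligned}\mathsf P_x(\gamma_a<\tau)&=\mathsf P_x(S_\tau\ge a)+\mathsf E_x\big[1-u_a(t+\tau,X_\tau);\,S_\tau<a\big]\\&=1-u_a(t,x)+a\int q^{\tau\wedge T_a}\big(a^2r-t,a\beta(r)\big)\,\nu(dr).\end{aligned}\tag{2.14}$$

Integrate against $p\,a^{p-1}da$ over $(s,\infty)$. The first line gives the left side of (2.13), and $1-u_a(t,x)$ gives $U(z)$.

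For the last term fix $\lambda>1$ and split $(s,\infty)$ into intervals $(\alpha,\alpha']$ with $\alpha'=\lambda\alpha$. On such an interval $q^{\tau\wedge T_a}\le q^{\tau\wedge T_{\alpha'}}$. By $\nu\le c\mu_\beta$ and (2.8), its contribution is at most

$$c\,\mathsf E_x\int_0^{\tau\wedge T_{\alpha'}}H(t+r)\,I\big(b(t+r,\alpha)<X_r\le b(t+r,\alpha')\big)\,dr.$$

The events in these indicators are disjoint for different intervals. Before $T_{\alpha'}$ each of them implies $X_r>b(t+r,(s\vee S_r)/\lambda)$. Summing over the intervals and letting $\lambda\downarrow1$ we obtain (2.13). □

## 3. Result and proof

The extreme case $\nu=c\mu_\beta$ of Lemma 2.1 is an equation for $\beta$ alone:

$$c\int_t^{t_\beta}K\big(r-t,\beta(t),\beta(r)\big)\,\mu_\beta(dr)=1\qquad\text{for all }0<t<t_\beta.\tag{3.1}$$

From now on $u$ and $U$ are formed with $\nu=c\mu_\beta$. We write $D=\{W=0\}$ for the stopping set in (2.2), and $\tau_D$ for the first entry time of $Z$ into $D$.

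**Theorem 3.1:** *Let $p>0$.*

(I) *The inequality* (1.1) *holds with the constant $c>0$ if and only if* (3.1) *has a solution in $\mathcal B$. Thus $C_p$ is the smallest $c$ for which* (3.1) *is solvable.*

(II) *For $c=C_p$ there is exactly one solution $\beta_*\in\mathcal B$, and*

$$\frac1{C_p}=\int_0^\infty K\big(r,0,\beta_*(r)\big)\,\mu_{\beta_*}(dr).\tag{3.2}$$

(III) *For each $c\ge C_p$ there is a largest solution $\beta=\beta^c$. It is decreasing if $p\le2$ and increasing if $p\ge2$. In terms of this solution we have $V=G+U$ and*

$$D=\{(t,x,s)\mid x\le s\,\beta(t/s^2),\ t\le t_\beta\,s^2\}.\tag{3.3}$$

*If $c>C_p$ then $\mathsf E_x\tau_D^{p/2}<\infty$ and $V(z)=\mathsf E_xG(Z_{\tau_D})$.*

(IV) *If $p<2$, then every solution has $t_\beta<\infty$ and is determined by the two numbers $c$ and $t_\beta$.*

**Proof:** 1. *Sufficiency.* Suppose that $\beta\in\mathcal B$ solves (3.1). By Lemma 2.1 we have $U\ge0$ and $U(0,0,0)=0$. Hence (2.13) at the origin gives (2.1), and (1.1) follows. For $c=C_p$ the identity $u(0,0)=1$ is (3.2).

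In Steps 2–8 we fix $c\ge C_p$ and construct a solution from the problem (2.2).

2. *Finiteness and continuity of $V$.* Realise $X$ under $\mathsf P_x$ as $X_r^x=(x\vee\max_{v\le r}B_v)-B_r$. This flow is increasing and $1$-Lipschitz in $x$, and $X^0$ generates the filtration of $B$.

Given a bounded stopping time $\tau$, run $X^0$ until time $t$. Stop there if $X_t^0<x$, and otherwise apply $\tau$ to the subsequent increments of $B$. For this rule (2.1) gives

$$0\ge\mathsf P(X_t\ge x)\,\mathsf E_x\big[S_\tau^p-c(t+\tau)^{p/2}\big]-c\,t^{p/2}.$$

Thus $V(t,x,s)\le s^p+c\,t^{p/2}/\mathsf P(X_t\ge x)$, and $V$ is locally bounded.

Let $V_N$ be the value of (2.2) under the restriction $\tau\le N$. It is continuous by continuity of the flow, and $V_N\uparrow V$. By finite-horizon theory [14, Section 2], the process $V_{N-r}(Z_r)$ is a supermartingale. It is a martingale up to the first time $\tau_N$ at which it equals $G(Z_r)$, and $\tau_N$ is optimal. Monotone convergence gives

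$$V(z)\ge\mathsf E_xV(Z_\sigma)\quad\text{for bounded stopping times }\sigma.\tag{3.4}$$

Clearly $V$ is decreasing in $t$ and increasing in $x$, and for $s<s'$ we have

$$0\le V(t,x,s')-V(t,x,s)\le s'^p-s^p.\tag{3.5}$$

For continuity in time, suppress $(x,s)$ and let $\tau$ be $\delta$-optimal at $t$. Using the same $\tau$ at $t/2$ gives

$$c\,\mathsf E_x\int_{t/2}^tH(r+\tau)\,dr\le V(t/2)-V(t)+\delta.$$

Also $H(r'+\tau)\le2^pH(r+\tau)$ for $t/2\le r\le r'\le2t$. Using $\tau$ at $t'\in[t,2t]$ and letting $\delta\downarrow0$, we get

$$0\le V(t)-V(t')\le2^{p+1}\,\frac{t'-t}{t}\,\big(V(t/2)-V(t)\big).$$

For continuity in space, let $x<x'\le s$ and apply (3.4) with $\sigma=T_{x'}\wedge\delta$. This gives

$$V(t,x,s)\ge V(t+\delta,x',s)\,\mathsf P_x(T_{x'}\le\delta)-c(t+\delta)^{p/2}\,\mathsf P_x(T_{x'}>\delta),$$

where $\mathsf P_x(T_{x'}>\delta)\le(x'^2-x^2)/\delta$. All these estimates are locally uniform, so $V$ is continuous.

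3. *Optimal stopping time.* By Dini's theorem $V_N\to V$ locally uniformly. The times $\tau_N$ increase with $N$ and do not exceed $\tau_D$. If $r<\tau_D$ then $W(Z)$ is bounded away from zero on $[0,r]$, so $\tau_N>r$ for large $N$. Hence $\tau_N\uparrow\tau_D$. Stopping the finite-horizon martingale at $\sigma\wedge\tau_N$ and using bounded convergence, we find for any $a>0$ that

$$V(z)=\mathsf E_xV(Z_\sigma)\quad\text{for bounded stopping times }\sigma\le\tau_D\wedge T_a.\tag{3.6}$$

Suppose that $c>C_p$, and let $V^*$ be the value function for the constant $C_p$. Since $\mathsf E_xG(Z_{\tau_N})\ge G(z)$, we have

$$(c-C_p)\,\mathsf E_x(t+\tau_N)^{p/2}\le V^*(z)-G(z).$$

So $\mathsf E_x\tau_D^{p/2}<\infty$. Monotone convergence in both terms of $G$ then gives $V(z)=\mathsf E_xG(Z_{\tau_D})$.

4. *Shape of $D$.* By (2.3), $W$ is increasing in $x$ and decreasing in $s$, and

$$W(a^2t,ax,as)=a^p\,W(t,x,s).$$

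Since $H$ is monotone, $W$ is increasing in $t$ if $p\le2$ and decreasing in $t$ if $p\ge2$.

Put $w(t,x)=W(t,x,1)$ and $\beta(t)=\sup\{x\mid w(t,x)=0\}$, with $\sup\emptyset=0$. Waiting a short time $\varepsilon$ at $x=1$ gains an amount of order $\sqrt\varepsilon$ and costs $O(\varepsilon)$. Hence $w(t,1)>0$ and $\beta(t)<1$. The function $\beta$ has the monotonicity stated in (III). If $w(t,x)=0$ and $a>1$, then $W(t,x,a)=0$ and so $w(t/a^2,x/a)=0$. Therefore $\beta(t)/\sqrt t$ is decreasing.

If $p<2$, the stopping times $T_2\wedge n$ give $w(t,0)\ge2^p-1-4cH(t)$. In this case $\beta$ therefore vanishes for large $t$.

We next sharpen (3.5) to

$$0\le V(t,x,s')-V(t,x,s)\le(s'^p-s^p)\,\mathsf P_x(\tau_D'<T_{s'}),\tag{3.7}$$

where $\tau_D'$ is the entry time into $D$ from $(t,x,s')$. Take $\sigma=\tau_D'\wedge T_{s'}\wedge n$, and apply (3.6) at $(t,x,s')$ and (3.4) at $(t,x,s)$. The two terminal states coincide when $\sigma=T_{s'}$, and (3.5) applies otherwise. Letting $n\to\infty$ gives (3.7).

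Since $V(t,x,s')\to\infty$ as $s'\to\infty$, it follows from (3.7) that $D\neq\emptyset$. Consequently there is $t_0>0$ such that $w(t,0)=0$ for all $t\le t_0$.

5. *Continuity of the boundary.* If $p\ge2$, then $0\le\beta(t')-\beta(t)\le\sqrt{t'/t}-1$ for $t<t'$. So $\beta$ is locally Lipschitz.

For any $p$, extend $w$ and $v=V(\cdot,\cdot,1)$ evenly to $Q=(0,\infty)\times(-1,1)$, and put $\mathbb L=\partial_t+\frac12\partial_{xx}$. By (3.6), $v$ is smooth and $\mathbb Lv=0$ on the open set $Q\cap\{w>0\}$.

Now let $p<2$. As in [9], we use a lower bound on the second space derivative. Fix $0<t_-<t_+$ and choose $a>1$ with $a^2t_0\ge t_++3$. For $t\in[t_-,t_+]$, $x\in[0,1]$ and $\varepsilon\in(0,1)$, let $\sigma=\tau_D\wedge T_{2a}\wedge2$, with $\tau_D$ computed from $(t+\varepsilon,x,1)$. Apply (3.6) at this point and (3.4) at $(t,x,1)$. Since $V$ decreases in time, $V\ge G$, and $V=G$ on $D$, we obtain

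$$v(t,x)-v(t+\varepsilon,x)\ge c\,\varepsilon\,H(t_++3)\,\mathsf P_x(\sigma=\tau_D).$$

The event $\{\sigma=\tau_D\}$ occurs if $X$ reaches $a$ within one unit of time, and then returns to zero within another unit without reaching $2a$. Its probability is therefore bounded below uniformly in $t$, $x$ and $\varepsilon$.

It follows that $w_{xx}=-2v_t\ge2\kappa$ for $\beta(t)<x<1$, with some $\kappa>0$. Since $w\ge0$ and $w_x\ge0$ there, we get $w(t,x)\ge\kappa(x-\beta(t))^2$.

Suppose that $t_-\le t'<t$ and $\beta(t')>\beta(t)$. Then $w(t',\beta(t'))=0$, and since $v$ decreases in time,

$$\kappa\big(\beta(t')-\beta(t)\big)^2\le w\big(t,\beta(t')\big)\le c\,\big(t^{p/2}-t'^{p/2}\big).$$

Thus $\beta$ is locally Hölder continuous of order $1/2$.

6. *Free-boundary problem.* We show that

$$\mathbb Lv=-c\,H(t)\,I\big(|x|\le\beta(t)\big)\quad\text{on }Q\tag{3.8}$$

in the sense of distributions, using a two-sided bound of Lewy–Stampacchia type.

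By (3.4) we have $\mathbb Lv\le0$, that is, $\mathbb Lw\le cH$. For the lower bound, let $\phi$ be smooth, convex, increasing, and zero near the origin. Then $\phi(w)$ is smooth on $Q$ and

$$\mathbb L\phi(w)=cH\phi'(w)+\tfrac12\phi''(w)\,w_x^2\ge0.$$

Letting $\phi$ tend to the identity on $[0,\infty)$ gives $\mathbb Lw\ge0$.

So $\mathbb Lw$ is a locally bounded function. It equals $cH$ where $|x|>\beta(t)$ and vanishes where $|x|<\beta(t)$. The remaining set has Lebesgue measure zero, which proves (3.8).

7. *Integral equation.* The values of $V$ on the diagonal $x=s$ are unknown. We eliminate them by differentiating in $s$. Define $b$, $\mu_\beta$ and $u$ from $\beta$ as before. If $\beta\equiv0$, which we exclude below, all three vanish.

For $a>1$ put $\Delta_a(t,x)=V(t,x,a)-V(t,x,1)$. This function is bounded and continuous for $|x|\le1$. By (3.8) and scaling,

$$\mathbb L\Delta_a=-cH(t)\,I\big(\beta(t)<|x|\le b(t,a)\big)\quad\text{on }Q.$$

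Apply Itô's formula to mollifications of $\Delta_a$ up to $T_{1-1/n}\wedge n$ and pass to the limit. This is permitted because $\mathbb L\Delta_a$ is locally bounded and $X_r$ has a density. Letting $n\to\infty$ and using (2.8), we find for $x\in[0,1)$ that

$$\Delta_a(t,x)=\mathsf E_x\Delta_a(t+T_1,1)+c\int_1^ap\,\alpha^p\int K\big(\alpha^2r-t,x,\alpha\beta(r)\big)\,\mu_\beta(dr)\,d\alpha.\tag{3.9}$$

Divide by $a^p-1$ and let $a\downarrow1$. For each $t'>0$ the function $W$ is positive near $(t',1,1)$, and $T_a\to0$ under $\mathsf P_1$. Hence (3.7) gives $\Delta_a(t',1)/(a^p-1)\to0$. By bounded convergence the first term of (3.9) contributes nothing in the limit.

For the second term, note that $(r,y)\mapsto K(r-t,x,y)$ is continuous away from $(t,x)$ and decays exponentially in $r$, while $\mu_\beta([1,n])\le n^{(p+1)/2}$. So the inner integral is continuous at $\alpha=1$ if $x\ne\beta(t)$, and also if $t>t_\beta$. In these cases

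$$\lim_{a\downarrow1}\frac{V(t,x,a)-V(t,x,1)}{a^p-1}=u(t,x).\tag{3.10}$$

If $\beta\equiv0$, then (3.10), (3.5) and scaling would make $V(t,x,\cdot)$ constant for $x>0$. This is impossible, so $\beta\in\mathcal B$.

If $x<\beta(t)$ then $W(t,x,a)=0$ for all $a\ge1$, so (3.10) gives $u(t,x)=1$. For $t<t_\beta$, Fatou's lemma then gives $u(t,\beta(t))\le1$.

For the reverse inequality let $\sigma_\delta=\inf\{r\mid X_r\le\beta(t+r)-\delta\}$. By (2.10),

$$u\big(t,\beta(t)\big)\ge\mathsf P_{\beta(t)}(\sigma_\delta<T_1).$$

By Step 5 and the law of the iterated logarithm, the path passes strictly below the curve immediately. So this probability tends to $1$ as $\delta\downarrow0$. Thus $\beta$ solves (3.1), which completes the proof of (I).

8. *Value function and maximality.* By (3.10) and scaling, the right derivative of $a\mapsto W(t,x,a)$ equals $-p\,a^{p-1}(1-u_a(t,x))$ when $a>x$ and either $x\neq b(t,a)$ or $t>t_\beta a^2$. This also holds when $x=b(t,a)$ and $t<t_\beta a^2$, since both sides then vanish. The function is absolutely continuous by (3.5), so integrating and using $W\ge0$ gives $W\ge U$.

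Conversely, (2.13) gives $W\le U$. Hence $W=U$. In particular $w(t,0)>0$ for $t>t_\beta$, and (3.3) follows.

Let $\tilde\beta\in\mathcal B$ be any solution of (3.1), with associated function $\tilde U$. Again (2.13) gives $W\le\tilde U$. For $t<t_{\tilde\beta}$ we have $\tilde U(t,\tilde\beta(t),1)=0$, by Lemma 2.1(i) and the monotonicity of $\tilde b(t,\cdot)$. So $w(t,\tilde\beta(t))=0$, and hence $\tilde\beta\le\beta$. This proves (III), with $\beta^c=\beta$.

9. *Uniqueness.* Suppose that (3.1) has a solution $\beta\ne\beta^c$. We show that (2.1) then holds with a smaller constant, so that $c>C_p$. In this step $b$ and $U$ belong to $\beta$, while $b^c$ belongs to $\beta^c$.

Start $Z$ at the origin, let $\tau$ be a bounded stopping time, and put $d=c\,\mathsf E\tau^{p/2}-\mathsf ES_\tau^p$. Applying (2.13) to each of the two solutions gives

$$\mathsf EU(Z_\tau)\le d,\qquad c\,\mathsf E\int_0^\tau H(r)\,I\big(X_r<b^c(r,S_r)\big)\,dr\le d.\tag{3.11}$$

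Between the two boundaries, therefore, both stopping and continuing incur a loss. We show that this loss is at least a fixed fraction of $\mathsf ES_\tau^p$.

(i) *Most levels are reached at a moderate time.* For $\delta\in(0,1)$ let

$$A_a=\{T_a\le\tau,\ \delta\le T_a/a^2\le1/\delta\},\qquad\varepsilon=\mathsf P_{1/2}(T_1<\delta)\vee\mathsf P(T_1>1/\delta-1).$$

The Markov property at the times $T_{a/2}$ and $a^2$ gives

$$\mathsf P(T_a\le\tau)\le\mathsf P(A_a)+\varepsilon\,\mathsf P(T_{a/2}\le\tau)+\varepsilon\,\mathsf P(\tau>a^2).$$

Fix $\delta$ so small that $(2^p+1/c)\,\varepsilon\le1/2$. Integrating, and using $c\,\mathsf E\tau^{p/2}=\mathsf ES_\tau^p+d$, we get

$$\int_0^\infty p\,a^{p-1}\,\mathsf P(A_a)\,da\ge\tfrac12\big(\mathsf ES_\tau^p-d\big).\tag{3.12}$$

(ii) *From such a level the gap can be reached.* Let $O=\{(t,x,s)\mid t>0,\ b(t,s)<x\le s\}$. By (2.11), $1-u$ is bounded away from zero when $(t,x)$ ranges over a compact subset of $\{\beta(t)<x\le1\}$, since the path may rise quickly to $1$ without meeting the curve. Taking $a$ close to $s$ in (2.12), we see that $U$ is bounded away from zero on compact subsets of $O$.

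By Step 8 there are $r_0$ and $y_0$ with $\beta(r_0)<y_0<\beta^c(r_0)$. Choose $\ell>1$ with $R:=\ell^2r_0>1+1/\delta$. Then choose $\eta\in(0,1)$ such that

$$b(r,\ell)<\ell y_0<b^c(r,\ell)\quad\text{for }|r-R|\le\eta.$$

For $t\in[\delta,1/\delta]$ consider the polygonal path through the time-space points

$$(t,1),\qquad(R-\eta,\ell),\qquad(R,\ell y_0),\qquad(R+\eta,\ell y_0).$$

Along all these paths the triple of time, position and running maximum stays in one compact subset of $O$. On the last segment it lies in $\{x<b^c(t,s)\}$. The same holds for all continuous paths in a sufficiently thin tube of fixed width around the polygon, and these paths stay below $L=\ell+1$.

The polygons have uniformly bounded slopes and durations, and are bounded away from zero. By the Cameron–Martin theorem, $X$ started at $(t,1)$ stays in the tube with probability bounded below uniformly in $t$.

On that event there are two possibilities. Either we stop inside the tube, where $U$ is bounded below, or we spend time $\eta$ below $b^c$. The strong Markov property at $T_a$ and scaling thus give a constant $\kappa>0$, independent of $a$ and $\tau$, such that

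$$\mathsf E\Big[U(Z_\tau)\,I(T_a\le\tau<T_{La})+\int_{\tau\wedge T_a}^{\tau\wedge T_{La}}H(r)\,I\big(X_r<b^c(r,S_r)\big)\,dr\Big]\ge\kappa\,a^p\,\mathsf P(A_a).\tag{3.13}$$

(iii) *Conclusion.* For each $r>0$ we have $\int_0^\infty I(T_a\le r<T_{La})\,da/a=\log L$. Integrating (3.13) against $da/a$ and using (3.11) and (3.12), we obtain

$$(1+1/c)\,(\log L)\,d\ge\frac\kappa{2p}\big(\mathsf ES_\tau^p-d\big).$$

Thus $d\ge\kappa'\,\mathsf ES_\tau^p$, with $\kappa'>0$ independent of $\tau$ and of the filtration. Hence $C_p\le c/(1+\kappa')<c$, and (II) follows.

10. *The case $p<2$.* Every solution has $t_\beta<\infty$, by Steps 4 and 8. The Skorokhod equation for $X$ and the symmetry of $K$ give

$$\int_0^1(1-x)K(r,x,y)\,dx=1-y-\frac12\int_0^rK(r',0,y)\,dr'.$$

Insert this into (2.9), use $u(\cdot,0)=1$ on $(0,t_\beta)$, and integrate by parts. With $F(y)=y-y^2/2$ we obtain, for $0<t<t_\beta$,

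$$\begin{aligned}&c\,t^{p/2}F(\beta(t))+\frac c2\int_t^{t_\beta}r^{p/2-1}\Big[pF(\beta(r))+\beta(r)\big(1-\beta(r)\big)\Big]dr\\&\qquad=\frac{t_\beta-t}2+\int_0^1(1-x)\,u(t,x)\,dx.\end{aligned}\tag{3.14}$$

Let $\theta=t_\beta-t$ be small, so that $\beta(t)\le A\sqrt\theta$ for some constant $A$. For $A\sqrt\theta<x<(A+1)\sqrt\theta$, the value $u(t,x)$ is at least the probability of hitting zero before $\theta\wedge T_1$. This probability is bounded below. So the right side of (3.14) is at least $F(\beta(t))+\kappa\sqrt\theta$ for some $\kappa>0$. The left side is $c\,t_\beta^{p/2}F(\beta(t))+O(\theta)$. Therefore

$$c\,t_\beta^{p/2}>1.\tag{3.15}$$

We finish with a comparison argument of the kind used for the supercooled Stefan problem in [10]. Let $\beta_1\neq\beta_2$ be solutions with the same $c$ and $t_\beta$, and let $u^1,u^2$ be their potentials. Let $t_*\in(0,t_\beta]$ be the smallest time such that $\beta_1=\beta_2$ on $[t_*,\infty)$. For small $\varepsilon>0$ set

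$$\delta=\max_{[t_*-\varepsilon,t_*]}|\beta_1-\beta_2|>0,$$

and let $t$ be a point at which this maximum is attained. For $x\in(0,1)$ put

$$\sigma_x=(t_*-t)\wedge\inf\{r\mid x+B_r=1\},\qquad m_i(x)=\max_{r\le\sigma_x}\big(\beta_i(t+r)-B_r\big).$$

By Lemma 2.1(i) and the Markov property,

$$1-u^i(t,x)=\mathsf E\big[Y_x\,I(x>m_i(x))\big].$$

Here $Y_x=1$ if $\sigma_x<t_*-t$, and $Y_x=1-u^1(t_*,x+B_{t_*-t})$ otherwise. The variable $Y_x$ is the same for both $i$, because $u^1=u^2$ at time $t_*$.

The functions $m_i$ are decreasing and differ by at most $\delta$. So the sets $\{x\mid x>m_i(x)\}$ are intervals ending at $1$, whose left endpoints $x_i$ satisfy $|x_1-x_2|\le\delta$. Hence

$$\int_0^1|u^1-u^2|(t,x)\,dx\le\kappa_\varepsilon\,\delta,$$

where $\kappa_\varepsilon\le1$ is the expected supremum of $Y_x$ over $x$ between $x_1$ and $x_2$.

If $t_*<t_\beta$ then $\kappa_\varepsilon\to0$ as $\varepsilon\downarrow0$. Indeed, $x_i\to\beta_1(t_*)<1$ almost surely, and $u^1(t_*,y)\to1$ as $y\to\beta_1(t_*)$ by Fatou's lemma and the bound $u^1\le1$.

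Subtract the two versions of (3.14), divide by $\delta$, and let $\varepsilon\downarrow0$. The time integrals differ by $O(\varepsilon\delta)$, so

$$c\,t_*^{p/2}\big(1-\beta_1(t_*)\big)\le\limsup_{\varepsilon\downarrow0}\kappa_\varepsilon.$$

If $t_*<t_\beta$, the left side is positive and the right side is zero. If $t_*=t_\beta$, the inequality contradicts (3.15). This proves (IV) and completes the proof. □

**Remark 1.** For $p=2$ the largest solution is a constant $\beta$, and $\mu_\beta(dr)=\frac12\beta\,dr$. Since $\int_0^\infty K(r,\beta,\beta)\,dr=2(1-\beta)$, equation (3.1) becomes $c\,\beta(1-\beta)=1$. This is solvable exactly when $c\ge4$, and its two roots merge at $\beta=1/2$. The choice of the larger root is the maximality principle of [13], of which (III) is a time-dependent version.

For general $p$, (2.13) gives the sharp inequality together with a remainder:

$$\mathsf ES_\tau^p+\mathsf EU(\tau,X_\tau,S_\tau)+C_p\,\mathsf E\int_0^\tau H(r)\,I\big(X_r<S_r\,\beta_*(r/S_r^2)\big)\,dr\le C_p\,\mathsf E\tau^{p/2}.$$

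The second term penalises stopping above the boundary, and the third penalises waiting below it. Both must be $o(\mathsf E\tau^{p/2})$ along every extremal sequence of stopping times.

**Remark 2.** Theorem 3.1 determines $C_p$ through an integral equation. We do not claim a closed form for $p\ne2$, and we have not computed numerical values. The proof suggests two ways of doing so. For $p<2$ one can solve (3.1) or (3.14) backwards from $t_\beta$, and by (IV) the search involves only the two parameters $c$ and $t_\beta$. For any $p$ one can choose a trial curve $\beta\in\mathcal B$ and solve the *linear* equation $u(t,\beta(t))=1$ for $\nu$. If $\nu\le c\mu_\beta$, then Lemma 2.1 gives $C_p\le c$. By (I), the best bound obtainable in this way is $C_p$ itself.
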